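\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mmax}{\cM_{\max}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\Lock}{\operatorname{Lock}}
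\newcommand{\supp}{\operatorname{supp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Prevalence of periodic maximizing measures]{A short proof of the prevalence of periodic maximizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, Koval, and Li proved that on a one-sided subshift of finite type with a standard metric, a prevalent Lipschitz potential has a unique maximizing measure, which is periodic and persists under small perturbations. We give a short, self-contained proof. It uses a single random perturbation, with independent exponential coefficients. An estimate on second differences of the ergodic supremum forces a maximizing measure to give rational mass to every cylinder, and a divisibility argument shows that the denominators are bounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

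This article gives a short proof of the following form of the Hunt--Ott conjecture \cite{HO96a,HO96b}, first established by Hao, Koval, and Li \cite[Theorem~1.1]{HKL26}.

\begin{theorem}\label{thm:main}
For every one-sided subshift of finite type $(\Sigma,\sigma)$ and every standard metric $d$ on it, the potentials with the locking property form a prevalent subset of $\Lip(\Sigma,d)$.
\end{theorem}

A potential $f$ has the \emph{locking property} if one measure, carried by a periodic orbit, is the only maximizing measure of every potential in some neighborhood of $f$ in $\Lip(\Sigma,d)$. Such potentials form an open set, which we call $\Lock$.

Following \cite{HSY92}, a Borel subset $S$ of a Banach space $V$ is \emph{prevalent} if there is a compactly supported Borel probability measure on $V$ such that, for each $f\in V$, almost every $g$ satisfies $f+g\in S$.

\subsection{Setting and terminology}

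Fix an alphabet of $q$ symbols and a finite set of forbidden words, each of length at most $r$, where $r\ge1$. Let $\Sigma$ be the set of sequences $x=x_1x_2\dots$ in which no forbidden word occurs, and let $\sigma$ be the left shift. We assume only that $\Sigma$ is nonempty. The \emph{standard metric} with parameter $\theta\in(0,1)$ is $d(x,y)\coloneqq\theta^n$, where $n$ is the first index with $x_n\ne y_n$. We write $\LIP(f)$ for the best Lipschitz constant of $f$, and give $\Lip(\Sigma,d)$ the norm $\norm{f}_{\Lip}\coloneqq\norm{f}_\infty+\LIP(f)$.

Let $\cM$ be the set of $\sigma$-invariant Borel probability measures. For continuous $f$ and $\nu\in\cM$, put
\[
 \beta(f)\coloneqq\max_{\mu\in\cM}\int f\dd\mu,
 \qquad
 D_f(\nu)\coloneqq\beta(f)-\int f\dd\nu .
\]
We call $D_f(\nu)$ the \emph{deficit} of $\nu$. The measures of deficit zero are the \emph{maximizing measures}, and they form the set $\Mmax(f)$. A measure is \emph{periodic} if it is the invariant probability measure $\mu_\oo$ on a periodic orbit $\oo$.

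Words are finite and nonempty, and $\abs{w}$ is the length of $w$. The cylinder $[w]$ is the possibly empty set of points of $\Sigma$ that begin with $w$. Its indicator function is $\one_w$, and $\nu[w]$ stands for $\nu([w])$.

We deduce Theorem~\ref{thm:main} from an explicit statement.

\begin{theorem}\label{thm:random}
Fix $\rho\in(\theta^{5/4},\theta)$. Let $\xi=(\xi_w)$ be independent random variables, indexed by all words, each with density $e^{-x}$ on $[0,+\infty)$, and set
\begin{equation}\label{eq:g}
 g_\xi\coloneqq\sum_{m=1}^{+\infty}\rho^m\sum_{\abs{w}=m}\xi_w\one_w .
\end{equation}
Then for each $f\in\Lip(\Sigma,d)$, almost surely $f+g_\xi\in\Lock$.
\end{theorem}

\subsection{Previous results}

On the basis of numerical experiments, Hunt and Ott \cite{HO96a,HO96b} predicted that for chaotic systems the maximizing measure is periodic for almost every potential in a typical family. The topological version of this prediction, due to Yuan and Hunt \cite{YH99}, was proved for Lipschitz potentials over expanding maps by Contreras \cite{Co16}. That proof builds on the closing lemma of Bressaud and Quas \cite{BQ07} and on Morris's theorem that maximizing measures generically have zero entropy \cite{Mo08}. See \cite{HLMXZ25} for another proof and extensions, and \cite{Je19} for a survey.

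On the probabilistic side, Bochi and Zhang \cite{BZ16} and Ding, Li, and Zhang \cite{DLZ24} proved prevalence on the full $2$-shift in spaces of potentials whose variations decay superexponentially. Gao, Shen, and Zhang \cite{GSZ25} treated real analytic expanding circle maps.

The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{HKL26}. It first proves that zero entropy is prevalent and passes to subshifts of small entropy. It then excludes three further classes of periodic orbits, each with its own random perturbation. This involves a normalized locking criterion, a multiscale count of Eulerian paths, and a repeated halving of orbits. The resulting measures are combined by an infinite convolution.

Our proof does not use these steps, but it keeps several earlier ideas. Random series over words of all lengths come from \cite{BZ16,DLZ24,HKL26}. The combination of the Ma\~n\'e lemma with the Bressaud--Quas lemma is used in \cite{Mo08,HKL26}. From \cite{HKL26} we take the principle that, after a random perturbation, nearly maximizing orbits of moderate period have exactly the same frequencies of shorter words, since distinct fractions with small denominators cannot be close. The passage from a periodic maximizing measure to a locked one is well known \cite{YH99,BZ15,GSZ25,HKL26}. The use of exponential noise to stabilize a maximizer is borrowed from online learning \cite{KV05}. What we believe to be new is the second-difference estimate of Section~\ref{sec:i} in this setting, and the argument with denominators in Section~\ref{sec:ii}.

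\subsection{Idea of the proof}

Let $\mu$ be a maximizing measure of $f+g_\xi$. The second difference of $\beta$ in the direction $\one_w$ controls how far $\nu[w]$ can be from $\mu[w]$ when $\nu$ has small deficit. Translating an exponential variable by $t$ increases expectations by a factor of at most $e^t$, and the masses of the cylinders of length $m$ add up to $1$. These two facts bound the expected \emph{sum} of the second differences over all words of length $m$, with no factor counting the words. This is why no reduction to small entropy is needed.

Next, consider periodic orbits all of whose words of length $n$ have positive $\mu$-mass. They have deficit $O(\theta^n)$, so their frequencies of words of length $4n/5$ are exponentially close to those of $\mu$. Some of these orbits have subexponential period. It follows that the masses $\mu[w]$ with $\abs{w}=m$ are rational, and that their least common denominator $Q_m$ divides the period of every such orbit when $n\ge5m/4$.

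This divisibility limits the number of ways in which a word of length $n$ can be continued, and yields $Q_mQ_{2m}\le Q_n^2$. That inequality forces $Q_m$ to be bounded, so $\mu$ has finite support.

Section~\ref{sec:prelim} states the Ma\~n\'e and Bressaud--Quas lemmas, whose short proofs are included in Appendix~\ref{sec:app}. Section~\ref{sec:split} reduces the theorems to three statements, which are proved in Sections~\ref{sec:i}--\ref{sec:iii}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ma\~n\'e lemma}

We write $S_kf\coloneqq\sum_{i=0}^{k-1}f\circ\sigma^i$, and note that $\LIP(f\circ\sigma)\le\LIP(f)/\theta$. The next lemma is classical; see \cite{Bou00,CLT01}.

\begin{lemma}\label{lem:mane}
For each $f\in\Lip(\Sigma,d)$ there is $\psi\in\Lip(\Sigma,d)$ with $f+\psi-\psi\circ\sigma\le\beta(f)$.
\end{lemma}

\subsection{Rauzy graphs}\label{subsec:rauzy}

Given $\mu\in\cM$, let $\cL_n$ be the set of words $w$ of length $n$ with $\mu[w]>0$, and let $Z_n\coloneqq\abs{\cL_n}$. By invariance, subwords of a word of positive mass have positive mass. The \emph{Rauzy graph} $G_n$ is the directed graph with vertex set $\cL_n$ in which each $w\in\cL_{n+1}$ gives an edge from $w_1\dots w_n$ to $w_2\dots w_{n+1}$. The length $\abs{\gamma}$ of a walk $\gamma$ is its number of edges, and closed walks have positive length. A \emph{cycle} is a closed walk that repeats no vertex, so it has length at most $Z_n$. The length of any closed walk is a sum of lengths of cycles.

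We use three elementary facts.
\begin{enumerate}
\item[(R1)] A word in $\cL_{n+j}$ traces a walk of length $j$ in $G_n$, from its first $n$ symbols to its last $n$ symbols.
\item[(R2)] If $u,v\in\cL_n$ and $uv\in\cL_{2n}$, then there is a walk from $v$ back to $u$. Indeed, by Poincar\'e recurrence some point of $[uv]\cap\supp\mu$ returns to $[uv]$ infinitely often, and (R1) applies to its subwords. In particular, $G_n$ contains a cycle.
\item[(R3)] If $n\ge r$, a closed walk $\gamma$ in $G_n$ spells a point of $\Sigma$ fixed by $\sigma^{\abs{\gamma}}$, all of whose subwords of length $n$ lie in $\cL_n$. The periodic measure $\mu_\gamma$ on its orbit has at most $\abs{\gamma}$ atoms, and $\abs{\gamma}\mu_\gamma[w]$ is an integer for every word $w$.
\end{enumerate}

The following is a form of the closing lemma of \cite{BQ07}.

\begin{lemma}\label{lem:BQ}
For each $\mu\in\cM$, the length $p_n$ of a shortest cycle in $G_n$ satisfies $p_n=e^{o(n)}$ as $n\to+\infty$.
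\end{lemma}

\subsection{The Hilbert brick}

\begin{lemma}\label{lem:brick}
The series \eqref{eq:g} converges in $\Lip(\Sigma,d)$ almost surely. Moreover, there is a compact set $\cH\subseteq\Lip(\Sigma,d)$ with $\Prob(g_\xi\in\cH)\ge1/2$.
\end{lemma}

\begin{proof}
Let $M_m\coloneqq\max_{\abs{w}=m}\xi_w$ and $A\coloneqq\log(3q)$. The $m$-th term of \eqref{eq:g} is constant on cylinders of length $m$ and takes values in $[0,\rho^mM_m]$. Its norm is therefore at most $2(\rho/\theta)^mM_m$. Since $\Prob(M_m>Am)\le q^me^{-Am}=3^{-m}$, the Borel--Cantelli lemma gives almost sure convergence. The same bound shows that $\xi$ lies in the compact product $\cI\coloneqq\prod_w[0,A\abs{w}]$ with probability at least $1/2$. On $\cI$ the series converges uniformly in $\xi$, so $\xi\mapsto g_\xi$ is continuous there. Let $\cH$ be the image of $\cI$.
\end{proof}

\section{Splitting the proof}\label{sec:split}

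Since $\rho>\theta^{5/4}$, we can fix $\lambda\in(0,1)$ with
\begin{equation}\label{eq:lambda}
 \theta^{5/4}<\lambda^3\rho .
\end{equation}
Put $s_m\coloneqq(\lambda^2\rho)^m$.

\begin{definition}
A potential $f\in\Lip(\Sigma,d)$ is \emph{stable} if, for all sufficiently large $m$,
\begin{equation}\label{eq:stable}
 \abs{\nu[w]-\mu[w]}\le\lambda^m+D_f(\nu)/s_m
\end{equation}
holds for all words $w$ of length $m$, all $\mu\in\Mmax(f)$, and all $\nu\in\cM$.
\end{definition}

\begin{theorem}\label{thm:three}
Let $f\in\Lip(\Sigma,d)$.
\begin{enumerate}
\item[(i)] Almost surely, $f+g_\xi$ is stable.
\item[(ii)] If $f$ is stable, then it has a periodic maximizing measure.
\item[(iii)] With probability zero, $f+g_\xi$ has a periodic maximizing measure and lies outside $\Lock$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:random} assuming Theorem~\ref{thm:three}]
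By (i), and by (ii) applied to $f+g_\xi$, this potential almost surely has a periodic maximizing measure. By (iii), it almost surely lies in $\Lock$. This is Theorem~\ref{thm:random}.

Now condition the law of $g_\xi$ on the compact set $\cH$ of Lemma~\ref{lem:brick}. The result is a compactly supported probability measure that does not depend on $f$. Conditioning on an event of positive probability preserves null sets, so for each $f$, almost every $g$ for this measure satisfies $f+g\in\Lock$. This is Theorem~\ref{thm:main}.
\end{proof}

\section{Verification of Theorem~\ref{thm:three}~(i)}\label{sec:i}

Fix $m$, and write $t\coloneqq\lambda^{2m}$ and $s\coloneqq s_m=t\rho^m$. For a continuous function $\phi$ and a word $w$ of length $m$, consider the first and second differences
\begin{align*}
 a_w(\phi)&\coloneqq\beta(\phi)-\beta(\phi-s\one_w),\\
 \delta_w(\phi)&\coloneqq a_w(\phi+s\one_w)-a_w(\phi)
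 =\beta(\phi+s\one_w)+\beta(\phi-s\one_w)-2\beta(\phi).
\end{align*}
Both depend continuously on $\phi$.

\begin{lemma}\label{lem:diff}
We have $a_w(\phi)\ge0$, $\delta_w(\phi)\ge0$, and $\sum_{\abs{w}=m}a_w(\phi)\le s$. Moreover, for all $\mu\in\Mmax(\phi)$ and $\nu\in\cM$,
\begin{equation}\label{eq:diff}
 s\,\abs{\nu[w]-\mu[w]}\le\delta_w(\phi)+D_\phi(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $\phi\pm s\one_w$ against $\nu$ and against $\mu$ gives
\[
 \beta(\phi\pm s\one_w)\ge\beta(\phi)-D_\phi(\nu)\pm s\nu[w],
 \qquad
 \beta(\phi\mp s\one_w)\ge\beta(\phi)\mp s\mu[w].
\]
Adding these proves \eqref{eq:diff}, and the case $\nu=\mu$ shows that $\delta_w(\phi)\ge0$. The second inequality also gives $a_w(\phi)\le s\mu[w]$, and these upper bounds add up to $s$. Finally, $a_w(\phi)\ge0$ because $\beta$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}~(i)]
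Let $F\coloneqq f+g_\xi$ and $\Delta_m\coloneqq\sum_{\abs{w}=m}\delta_w(F)$. For every measurable $\Phi\ge0$,
\[
 \int_0^{+\infty}\Phi(x+t)e^{-x}\dd x
 =e^t\int_t^{+\infty}\Phi(x)e^{-x}\dd x
 \le e^t\int_0^{+\infty}\Phi(x)e^{-x}\dd x .
\]
Replacing $\xi_w$ by $\xi_w+t$ replaces $F$ by $F+s\one_w$. Integrating first in the variable $\xi_w$, we obtain $\E\,a_w(F+s\one_w)\le e^t\,\E\,a_w(F)$. By Lemma~\ref{lem:diff}, and since $t\le1$,
\[
 \E\,\Delta_m\le(e^t-1)\,\E\sum_{\abs{w}=m}a_w(F)\le2ts=2\lambda^{2m}s_m .
\]
Markov's inequality gives $\Prob(\Delta_m>\lambda^ms_m)\le2\lambda^m$. By the Borel--Cantelli lemma, almost surely $\Delta_m\le\lambda^ms_m$ for all large $m$. As $\delta_w(F)\le\Delta_m$, inequality \eqref{eq:diff} then gives \eqref{eq:stable} for $F$.
\end{proof}

\section{Verification of Theorem~\ref{thm:three}~(ii)}\label{sec:ii}

This section involves no randomness. Fix a stable potential $f$ and a measure $\mu\in\Mmax(f)$, and let $\cL_n$, $Z_n$, and $G_n$ be associated with $\mu$ as in Subsection~\ref{subsec:rauzy}. Write $m(n)\coloneqq\lfloor4n/5\rfloor$.

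\subsection{Rational frequencies}

\begin{lemma}\label{lem:close}
For all large $n$, every closed walk $\gamma$ in $G_n$ and every word $w$ with $\abs{w}\le m(n)$ satisfy
\[
 \abs{\mu_\gamma[w]-\mu[w]}\le2\abs{\gamma}\lambda^{m(n)} .
\]
\end{lemma}

\begin{proof}
With $\psi$ from Lemma~\ref{lem:mane}, the function $\varphi\coloneqq\beta(f)-f-\psi+\psi\circ\sigma$ is Lipschitz and nonnegative, and $\int\varphi\dd\nu=D_f(\nu)$ for all $\nu\in\cM$. Hence $\varphi$ vanishes on $\supp\mu$. By (R3), each atom of $\mu_\gamma$ shares its first $n$ symbols with a point of $\supp\mu$. Writing $m=m(n)$ and using \eqref{eq:lambda}, we get for large $n$
\[
 D_f(\mu_\gamma)\le\LIP(\varphi)\theta^n\le\LIP(\varphi)\theta^{5m/4}\le(\lambda^3\rho)^m=\lambda^ms_m .
\]
By stability, $\mu_\gamma[v]-\mu[v]\le2\lambda^m$ for all words $v$ of length $m$. The left side is positive for at most $\abs{\gamma}$ of these words. Thus $\mu_\gamma(E)-\mu(E)\le2\abs{\gamma}\lambda^m$ for every union $E$ of cylinders of length $m$. Apply this to $[w]$ and to its complement.
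\end{proof}

\begin{lemma}\label{lem:rational}
All the masses $\mu[w]$ are rational. If $Q_m$ denotes the least common denominator of those with $\abs{w}=m$, then $Q_m=e^{o(m)}$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be a shortest cycle in $G_n$. Its length $p_n$ is $e^{o(n)}$ by Lemma~\ref{lem:BQ}. So by Lemma~\ref{lem:close} there is $n_0$ such that, whenever $n\ge n_0$ and $\abs{w}\le m(n)$,
\[
 \abs{\mu_{\gamma_n}[w]-\mu_{\gamma_{n+1}}[w]}
 \le2(p_n+p_{n+1})\lambda^{m(n)}<\frac1{p_np_{n+1}} .
\]
The left side is an integer multiple of $1/(p_np_{n+1})$, so it is zero. For such $n$ and $w$, the sequence $(\mu_{\gamma_N}[w])_{N\ge n}$ is therefore constant. It converges to $\mu[w]$ by Lemma~\ref{lem:close}, because $p_N\lambda^{m(N)}\to0$. Hence $\mu[w]=\mu_{\gamma_n}[w]$, and $p_n\mu[w]$ is an integer. This proves rationality. Taking $n=2m$ gives $Q_m\le p_{2m}$ for large $m$.
\end{proof}

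Each cylinder is a disjoint union of longer ones, and each word in $\cL_m$ has mass at least $1/Q_m$. Consequently,
\begin{equation}\label{eq:Q}
 Q_m\text{ divides }Q_{m+1}\qquad\text{and}\qquad Z_m\le Q_m .
\end{equation}

\begin{prop}\label{prop:divide}
For all large $m$ and all $n\ge5m/4$, the length of every closed walk in $G_n$ is divisible by $Q_m$.
\end{prop}

\begin{proof}
It suffices to consider a cycle $\gamma$, for which $\abs{\gamma}\le Z_n\le Q_n$. Let $\abs{w}=m$, and note that $m\le m(n)\le n$. The number $\abs{\gamma}\mu[w]$ is an integer multiple of $1/Q_n$. By Lemma~\ref{lem:close}, its distance from the integer $\abs{\gamma}\mu_\gamma[w]$ is at most $2Q_n^2\lambda^{m(n)}$. For large $n$ this is less than $1/Q_n$, by Lemma~\ref{lem:rational}. So $\abs{\gamma}\mu[w]$ is an integer for every $w$ of length $m$, which means that $Q_m$ divides $\abs{\gamma}$.
\end{proof}

\subsection{Bounded denominators}

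\begin{prop}\label{prop:key}
For all large $m$ and all $n\ge5m/4$, we have $Q_mQ_{2m}\le Q_n^2$.
\end{prop}

\begin{proof}
Fix $u\in\cL_n$. Call $v\in\cL_n$ a \emph{follower} of $u$ if $uv\in\cL_{2n}$, and let $V$ be the union of the cylinders of the followers of $u$.

Suppose that $\mu(V\cap\sigma^{-j}V)>0$ for some $j\ge1$. Then some word in $\cL_{n+j}$ begins with a follower $v$ and ends with a follower $v'$. By (R1), the graph $G_n$ has a walk of length $j$ from $v$ to $v'$, and walks of length $n$ from $u$ to each of $v$ and $v'$. By (R2), it has a walk of some length $\ell$ from $v'$ to $u$. These combine into closed walks of lengths $n+\ell$ and $n+j+\ell$. By Proposition~\ref{prop:divide}, $Q_m$ divides $j$.

The sets $\sigma^{-j}V$ with $0\le j<Q_m$ are therefore pairwise disjoint up to $\mu$-null sets, so $\mu(V)\le1/Q_m$. Every follower has mass at least $1/Q_n$, so $u$ has at most $Q_n/Q_m$ followers. Summing over $u$ and using \eqref{eq:Q},
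\[
 Z_{2n}\le Z_nQ_n/Q_m\le Q_n^2/Q_m .
\]
On the other hand, $G_{2n}$ contains a cycle. Its length is at most $Z_{2n}$, and is divisible by $Q_{2m}$ by Proposition~\ref{prop:divide}. Hence $Q_{2m}\le Z_{2n}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}~(ii)]
Let $m_k\coloneqq\lceil2^{k/3}\rceil$ and $R_k\coloneqq Q_{m_{k+1}}/Q_{m_k}$. By \eqref{eq:Q}, each $R_k$ is a positive integer. We have $m_{k+3}\le2m_k$, and since $2^{1/3}>5/4$, also $m_{k+1}\ge5m_k/4$ for large $k$. For large $k$, Proposition~\ref{prop:key} thus gives $Q_{m_k}Q_{m_{k+3}}\le Q_{m_{k+1}}^2$, that is,
\[
 R_{k+1}R_{k+2}\le R_k .
\]
So $(R_k)$ is eventually nonincreasing, hence eventually equal to a constant $R$. Then $R^2\le R$, so $R=1$.

It follows that $(Q_m)$ is bounded, and by \eqref{eq:Q} so is $(Z_m)$. Therefore $\supp\mu$ is finite, and $\mu$ is a convex combination of periodic measures. Any of these that has positive weight is maximizing.
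\end{proof}

\section{Verification of Theorem~\ref{thm:three}~(iii)}\label{sec:iii}

Fix a periodic orbit $\oo$ of period $p$, and let $U$ be the union of the $p$ cylinders of length $p+1$ that meet $\oo$.

\begin{lemma}\label{lem:lock}
If $\phi\in\Lip(\Sigma,d)$ and $\mu_\oo\in\Mmax(\phi)$, then $\phi+t\one_U\in\Lock$ for all $t>0$.
\end{lemma}

\begin{proof}
Suppose that $x,\sigma x,\dots,\sigma^{j-1}x\in U$, where $j\ge1$. Then $x_{i+p}=x_i$ for $1\le i\le j$, so $x$ shares its first $p+j$ symbols with a point of $\oo$. Thus $d(x,\oo)\le\theta^j$ if $j\ge0$ is the first time at which $\sigma^jx\notin U$, and $x\in\oo$ if there is no such time. In all cases $d(x,\oo)\le\sum_{j\ge0}\theta^j\one_{\Sigma\smallsetminus U}(\sigma^jx)$. For $\nu\in\cM$, integration gives
\[
 (1-\theta)I(\nu)\le1-\nu(U),\qquad\text{where } I(\nu)\coloneqq\int d(x,\oo)\dd\nu(x).
\]

Let $h\in\Lip(\Sigma,d)$. The function $S_ph/p$ has the same $\nu$-integral as $h$, equals $\int h\dd\mu_\oo$ on $\oo$, and has Lipschitz constant at most $\theta^{-p}\LIP(h)$. Hence
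\[
 \Bigl|\int h\dd\nu-\int h\dd\mu_\oo\Bigr|\le\theta^{-p}\LIP(h)I(\nu).
\]
Since $\mu_\oo\in\Mmax(\phi)$ and $\mu_\oo(U)=1$, the two estimates show that $\Psi\coloneqq\phi+t\one_U+h$ satisfies
\[
 \int\Psi\dd\mu_\oo-\int\Psi\dd\nu\ge\bigl(t(1-\theta)-\theta^{-p}\LIP(h)\bigr)I(\nu).
\]
As $I(\nu)>0$ for $\nu\ne\mu_\oo$, we conclude that $\Mmax(\Psi)=\{\mu_\oo\}$ whenever $\LIP(h)<t(1-\theta)\theta^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}~(iii)]
The set $B_\oo\coloneqq\{\phi\in\Lip(\Sigma,d):\mu_\oo\in\Mmax(\phi)\}\smallsetminus\Lock$ is closed. By Lemma~\ref{lem:lock}, it meets each line in the direction $\one_U$ at most once. Freeze all coordinates of $\xi$ except the $p$ that correspond to the cylinders forming $U$. The values of these $p$ coordinates for which $f+g_\xi\in B_\oo$ form a Borel subset of $\R^p$ that meets each line in the direction $(1,\dots,1)$ at most once. This set is Lebesgue null, so $\Prob(f+g_\xi\in B_\oo)=0$ by Fubini's theorem. There are only countably many periodic orbits, and (iii) follows.
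\end{proof}

\appendix

\section{Proofs of the two classical lemmas}\label{sec:app}

We include these known arguments to make it clear that neither transitivity nor surjectivity of $\sigma$ is needed.

\begin{proof}[Proof of Lemma~\ref{lem:mane}]
Subtracting a constant, assume that $\beta(f)=0$. Let $B\coloneqq\LIP(f)/(1-\theta)$. Summing a geometric series gives
\begin{equation}\label{eq:distortion}
 \abs{S_kf(y)-S_kf(y')}\le B\theta^j\quad\text{if $y$ and $y'$ share their first $k+j$ symbols.}
\end{equation}

Call the orbit segment from $y$ to $\sigma^ky$ a \emph{loop} if its two endpoints share their first $r$ symbols. For a loop with $k\ge1$, the periodic sequence $z=(y_1\dots y_k)^\infty$ shares its first $k+r$ symbols with $y$, so it lies in $\Sigma$. Since $S_kf(z)\le k\beta(f)=0$, we get $S_kf(y)\le B$. Every orbit segment splits into at most $q^r$ loops and at most $q^r$ single steps: go to the last point of the segment that has the same first $r$ symbols as the current point, take one step, and repeat until the segment ends. Thus $S_kf\le q^r(B+\norm{f}_\infty)$ for all $k$, and
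\[
 \psi(x)\coloneqq\sup\{S_kf(y):k\ge0,\ y\in\Sigma,\ \sigma^ky=x\}
\]
is nonnegative and bounded. By its definition, $\psi(\sigma x)\ge\psi(x)+f(x)$.

If $x$ and $x'$ share their first $j\ge r$ symbols, then for each word $w$ we have $wx\in\Sigma$ exactly when $wx'\in\Sigma$. So $\abs{\psi(x)-\psi(x')}\le B\theta^j$ by \eqref{eq:distortion}. Together with boundedness, this shows that $\psi$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BQ}]
The counting argument is that of \cite{BQ07}. Since $Z_{m+n}\le Z_mZ_n$, the limit $h\coloneqq\lim_n\frac1n\log Z_n$ exists, and $Z_N\ge e^{hN}$ for all $N$. Fix $n$, and let $\ell$ be the integer with $\ell n<p_n\le(\ell+1)n$. Suppose that $\ell\ge1$.

For $u,v\in\cL_n$, write $u\to v$ if $uv\in\cL_{2n}$. By (R1), each arrow gives a walk of length $n$ in $G_n$, so there is no closed chain of at most $\ell$ arrows. Cut a word of $\cL_{\ell n}$ into blocks $u_1\to\dots\to u_\ell$ of length $n$. These blocks are distinct, and there is no arrow $u_j\to u_i$ with $i\le j$. Hence no other ordering of the blocks gives a word of $\cL_{\ell n}$, and the word is determined by its set of blocks. Therefore
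\[
 e^{h\ell n}\le Z_{\ell n}\le\binom{Z_n}{\ell}\le\Bigl(\frac{eZ_n}{\ell}\Bigr)^{\ell}.
\]
So $\ell\le Z_ne^{1-hn}$, which also holds when $\ell=0$. We conclude that $p_n\le n(1+Z_ne^{1-hn})=e^{o(n)}$.
\end{proof}

\begin{thebibliography}{HLMXZ25}

\bibitem[BZ15]{BZ15}
J.~Bochi and Y.~Zhang, \emph{Note on robustness of periodic measures in ergodic optimization}, unpublished note, 2015.

\bibitem[BZ16]{BZ16}
J.~Bochi and Y.~Zhang, \emph{Ergodic optimization of prevalent super-continuous functions}, Int. Math. Res. Not. IMRN (2016), 5988--6017.

\bibitem[Bou00]{Bou00}
T.~Bousch, \emph{Le poisson n'a pas d'ar\^etes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 489--508.

\bibitem[BQ07]{BQ07}
X.~Bressaud and A.~Quas, \emph{Rate of approximation of minimizing measures}, Nonlinearity \textbf{20} (2007), 845--853.

\bibitem[Co16]{Co16}
G.~Contreras, \emph{Ground states are generically a periodic orbit}, Invent. Math. \textbf{205} (2016), 383--412.

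\bibitem[CLT01]{CLT01}
G.~Contreras, A.~O.~Lopes, and Ph.~Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1379--1409.

\bibitem[DLZ24]{DLZ24}
J.~Ding, Z.~Li, and Y.~Zhang, \emph{On the prevalence of the periodicity of maximizing measures}, Adv. Math. \textbf{438} (2024); arXiv:2303.00536.

\bibitem[GSZ25]{GSZ25}
R.~Gao, W.~Shen, and R.~Zhang, \emph{Typicality of periodic optimization over an expanding circle map}, arXiv:2501.10949, 2025.

\bibitem[HKL26]{HKL26}
Z.~Hao, I.~Koval, and Z.~Li, \emph{Prevalence of the periodicity of maximizing measures}, arXiv:2611.34744, 2026.

\bibitem[HLMXZ25]{HLMXZ25}
W.~Huang, Z.~Lian, X.~Ma, L.~Xu, and Y.~Zhang, \emph{Ergodic optimization theory for a class of typical maps}, J. Eur. Math. Soc. (2025).

\bibitem[HO96a]{HO96a}
B.~R.~Hunt and E.~Ott, \emph{Optimal periodic orbits of chaotic systems}, Phys. Rev. Lett. \textbf{76} (1996), 2254--2257.

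\bibitem[HO96b]{HO96b}
B.~R.~Hunt and E.~Ott, \emph{Optimal periodic orbits of chaotic systems occur at low period}, Phys. Rev. E \textbf{54} (1996), 328--337.

\bibitem[HSY92]{HSY92}
B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem[Je19]{Je19}
O.~Jenkinson, \emph{Ergodic optimization in dynamical systems}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2593--2618.

\bibitem[KV05]{KV05}
A.~Kalai and S.~Vempala, \emph{Efficient algorithms for online decision problems}, J. Comput. System Sci. \textbf{71} (2005), 291--307.

\bibitem[Mo08]{Mo08}
I.~D.~Morris, \emph{Maximizing measures of generic H\"older functions have zero entropy}, Nonlinearity \textbf{21} (2008), 993--1000.

\bibitem[YH99]{YH99}
G.~Yuan and B.~R.~Hunt, \emph{Optimal orbits of hyperbolic systems}, Nonlinearity \textbf{12} (1999), 1207--1224.

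\end{thebibliography}

\end{document}
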